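\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Log}{Log}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\e}{{\mathbf e}}

\begin{document}
\title[A limit law for Redheffer's matrix]{Redheffer's Matrix, the Values of $\zeta(s)$ and a Limit Law for Eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A probability measure on the plane is constructed from the supremum of the real parts of the solutions of $\zeta(s)=\lambda$. The nontrivial eigenvalues of Redheffer's $n\times n$ matrix are shown to become equidistributed for this measure along long blocks of values of $n$. It is also shown that no other measure can be the limit for almost all $n$, and that convergence holds for all $n$, in probability, when a sparse random set of entries of the first column is erased.
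\end{abstract}
\maketitle

\section{Introduction}
The subject of this paper is the spectrum of \emph{Redheffer's matrix} $R_n$, the $n\times n$ matrix whose $(i,j)$ entry is $1$ if $i$ divides $j$ or $j=1$, and is $0$ otherwise. Its determinant is the value at $n$ of Mertens' function \cite{Re}, so the Riemann Hypothesis is equivalent to the bound $\det R_n=O(n^{1/2+\epsilon})$ for all $\epsilon>0$. Exactly $\lfloor\log_2n\rfloor+1$ of the eigenvalues, counted with multiplicity, are different from $1$. They are called \emph{nontrivial}, and we write $\mu_n$ for the probability measure which gives them equal weight. We consider the problem of finding the limit of $\mu_n$.

The measure which arises is determined by the values of the zeta function to the right of the critical strip. For $\lambda\neq0,1$ let
\begin{equation}\label{U}
\begin{gathered}
\Theta(\lambda)=\sup\{\Real s\mid \zeta(s)=\lambda\},\\
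U(\lambda)=\log|\lambda-1|+\Theta(\lambda)\log 2.
\end{gathered}
\end{equation}
Then $\mu=\frac1{2\pi}\Delta U$ is a probability measure. We show (Theorem~\ref{main}) that $\mu_n$ is close to $\mu$ for $x^{1-o(1)}$ consecutive values of $n$ in every interval $[x,2x]$, and that $\mu$ is the only possible limit along a set of logarithmic density $1$. We show also that if a vanishing proportion of the entries in the first column are replaced at random by zeros, then the eigenvalue distribution tends to $\mu$ as $n$ runs through all the integers. For the unperturbed matrices we do not prove that the full sequence $\mu_n$ converges, or that it converges for almost all $n$. In those two senses the limit is identified, but its existence remains open.

The measure $\mu$ has full support, and we find its behavior near $1$ and near infinity (Theorem~\ref{shape}). As an application (Theorem~\ref{outside}), any disc centered at a real number greater than $1$ contains a positive proportion of the nontrivial eigenvalues of $R_n$, for a set of $n$ of positive logarithmic density.

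It is not hard to see that $U$ is an asymptotic upper bound for the logarithmic potential of $\mu_n$. The difficulty is to bound the characteristic polynomial from below, near many points at once and for a single $n$. By a contour integral (Lemma~\ref{transfer}) we reduce this to a lower bound for the sum of the first $n$ coefficients of $\zeta(s)^z$, where $z$ is complex and of order $\log n$. These coefficients are multiplicative and the largest of them can be located. To obtain a set of $n$ of positive density (Proposition~\ref{density}), we remove the supposedly rare large values of the sum with an auxiliary trigonometric polynomial and then extrapolate in $z$.

The characteristic polynomial of $R_n$ was computed by Barrett, Forcade and Pollington \cite{BFP}. Barrett and Jarvis \cite{BJ} showed that two eigenvalues are asymptotic to $\pm\sqrt n$, and conjectured that the other nontrivial ones satisfy $|\lambda|<1$, and so $\Real\lambda<1$. Vaughan \cite{V1} proved that these are $O((\log n)^{2/5})$, and $O(\log\log n)$ under the Riemann Hypothesis. In \cite{V2} he estimated the eigenvalues in small punctured discs about $1$. Cardon \cite{Ca} treated arbitrary first columns, and found by computation that both inequalities of Barrett and Jarvis fail for $n=2^{36}$. We know of no earlier description of a limiting distribution. Our analysis of $\Theta$ rests on Bohr's addition of convex curves \cite[Chapter XI]{Ti}; for $\lambda>0$ the value of $\Theta(\lambda)$ was found by Arias de Reyna and van de Lune \cite{AL}. The use of small random perturbations to stabilize the spectrum of a nonnormal matrix is familiar from the work of \'Sniady \cite{Sn}.

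\section{Definitions and notation}
For $\sigma>1$ let $\W_\sigma$ be the Banach algebra of Dirichlet series $F=\sum_mF_mm^{-s}$ for which $\|F\|_\sigma=\sum_m|F_m|m^{-\sigma}$ is finite. The letter $p$ always denotes a prime. We put $\ell(y)=-\log(1-y)$ for $|y|<1$, and
\begin{equation*}
\log\zeta=\sum_p\ell(p^{-s}),\qquad
\zeta^z=\exp(z\log\zeta)=\sum_md_z(m)m^{-s}.
\end{equation*}
The function $d_z$ is multiplicative, and
\begin{equation}\label{dz}
d_z(p^j)=\frac{z(z+1)\cdots(z+j-1)}{j!},\qquad
\|\zeta^z\|_\sigma\leq\zeta(\sigma)^{|z|}.
\end{equation}

By a \emph{pair} $(n,w)$ we mean an integer $n\geq2$ together with a vector $w\in\{0,1\}^n$ having $w_1=1$. Let $R_{n,w}$ be obtained from $R_n$ by replacing the first column with $w$. When all $w_m$ equal $1$ we omit $w$ from the notation. We set $r=\lfloor\log_2n\rfloor$ and $\Lambda_{n,w}(F)=\sum_{m\leq n}w_mF_m$, so that
\begin{equation}\label{trivial}
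|\Lambda_{n,w}(F)|\leq n^\sigma\|F\|_\sigma.
\end{equation}
The next lemma restates the formula of \cite{BFP} and \cite{Ca}.

\begin{lemma}\label{charpoly}
The characteristic polynomial of $R_{n,w}$ is equal to $(\lambda-1)^{n-r-1}\chi_{n,w}(\lambda)$, where $\chi_{n,w}$ is monic of degree $r+1$ and, for $\lambda\neq1$,
\begin{equation*}
\chi_{n,w}(\lambda)=(\lambda-1)^{r+1}
\Bigl(\frac{\lambda}{\lambda-1}-\Lambda_{n,w}\bigl((\lambda-\zeta)^{-1}\bigr)\Bigr).
\end{equation*}
Moreover, $\chi_n(1)\neq0$.
\end{lemma}
\begin{proof}
Let $D$ be the matrix of the divisibility relation on $\{1,\ldots,n\}$. On row vectors it acts as multiplication by $\zeta$ on truncated Dirichlet series. So the first row of $(\lambda I-D)^{-1}$ lists the coefficients of the formal series
\begin{equation*}
(\lambda-\zeta)^{-1}=\sum_{k\geq0}(\lambda-1)^{-k-1}(\zeta-1)^k.
\end{equation*}
The matrix $R_{n,w}-D$ has first column $(0,w_2,\ldots,w_n)$ and is otherwise zero. The determinant formula for a perturbation of rank one now gives the identity. The other assertions hold because the series $(\zeta-1)^k$ has nonnegative coefficients and begins with $2^{-ks}$.
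\end{proof}

We define
\begin{equation*}
\Phi_{n,w}=\frac1{r+1}\log|\chi_{n,w}|,\qquad
\mu_{n,w}=\frac1{2\pi}\Delta\Phi_{n,w}.
\end{equation*}
Thus $\mu_{n,w}$ is the normalized counting measure of the roots of $\chi_{n,w}$. Probability measures on $\C$ are given the weak topology. The lower and upper \emph{logarithmic densities} of a set of positive integers are the lower and upper limits of $(\log X)^{-1}\sum1/n$, the sum being over its members $n\leq X$. We shall need the following standard facts \cite[Theorem 4.1.9]{Ho}.

\begin{lemma}\label{compact}
Let $\Phi_j$ be subharmonic and locally uniformly bounded above on a connected open set.
\begin{enumerate}
\item[(a)] Either $\Phi_j\to-\infty$ locally uniformly, or a subsequence converges in $L^1_{\rm loc}$ to a subharmonic function.
\item[(b)] If $\Phi_j\to\Phi$ in $L^1_{\rm loc}$, with $\Phi$ subharmonic, then $\Phi=\limsup\Phi_j$ almost everywhere, and $\limsup\max_K\Phi_j\leq\max_K\Phi$ for every compact set $K$.
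\end{enumerate}
\end{lemma}

\section{A limit law for the eigenvalues}
Our main result is the following.

\begin{theorem}\label{main}
The function $U$ of (\ref{U}) extends to a continuous subharmonic function on $\C$, and $\mu=\frac1{2\pi}\Delta U$ is a probability measure with the following properties.
\begin{enumerate}
\item[(a)] Let $\mathcal V$ be a neighborhood of $\mu$ and let $0<\delta<1$. For all large $x$, the interval $[x,2x]$ contains at least $x^{1-\delta}$ consecutive integers $n$ with $\mu_n\in\mathcal V$.
\item[(b)] If $\mu_n$ converges as $n\to\infty$ through a set of upper logarithmic density $1$, then the limit is $\mu$.
\item[(c)] Let $w_2,\ldots,w_n$ be independent, each equal to $0$ with probability $\pi_n$ and to $1$ otherwise, where $\pi_n\leq\frac12$ and $\pi_n=n^{-o(1)}$. Then $\mu_{n,w}\to\mu$ in probability as $n\to\infty$.
\end{enumerate}
\end{theorem}

The proof occupies Sections~\ref{values} to~\ref{proofmain}.

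\section{The solutions of $\zeta(s)=\lambda$}\label{values}
Since $\Real(1+y\ell''(y)/\ell'(y))=\Real(1-y)^{-1}>0$, the univalent function $\ell$ maps each disc $|y|\leq p^{-\sigma}$ onto a strictly convex set. Hence, for $z\neq0$, the maximum
\begin{equation*}
h_p(\sigma,z)=\max_{|y|\leq p^{-\sigma}}\Real\bigl(z\ell(y)\bigr)
\end{equation*}
is positive and is attained at a single point $\xi_p$, with $|\xi_p|=p^{-\sigma}$. There the tangential derivative vanishes and the radial derivative is nonnegative, so
\begin{equation}\label{ap}
a_p:=\frac{z\xi_p}{1-\xi_p}>0.
\end{equation}
By the three circles theorem $h_p$ is convex in $\sigma$. As the maximizing point is unique, $h_p$ is differentiable in $\sigma$, with derivative $-a_p\log p$. We have $a_p\leq|z|/(p^\sigma-1)$. So $h=\sum_ph_p$ is continuous for $\sigma>1$, it is convex in $\sigma$, and
\begin{equation}\label{derivative}
\frac{\partial h}{\partial\sigma}=-\sum_pa_p\log p<0.
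\end{equation}

The number $h(\sigma,z)$ is the maximum of $\Real(zv)$ on Bohr's set
\begin{equation*}
K_\sigma=\Bigl\{\sum_p\ell(y_p)\Bigm| |y_p|\leq p^{-\sigma}\text{ for all }p\Bigr\},
\end{equation*}
and this maximum is attained only at $\sum_p\ell(\xi_p)$. Thus $K_\sigma$ is compact and strictly convex. It is symmetric about the real axis. The image of $|y|\leq p^{-\sigma}$ lies between the discs about $0$ of radii $\log(1+p^{-\sigma})$ and $\ell(p^{-\sigma})$. Summing over $p$, we see that $0$ is interior to $K_\sigma$ and that
\begin{equation}\label{radii}
\log\frac{\zeta(\sigma)}{\zeta(2\sigma)}\leq|v|\leq\log\zeta(\sigma),
\qquad v\in\partial K_\sigma.
\end{equation}
By (\ref{derivative}) and (\ref{radii}), each $v\neq0$ lies on $\partial K_\sigma$ for exactly one value $\sigma=\tau(v)$. The function $\tau$ is continuous, because $\tau(v)\geq\sigma$ means that $v\in K_\sigma$, and $\tau(v)>\sigma$ means that $v$ is interior to $K_\sigma$. We write $\Log$ for the principal logarithm.

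\begin{lemma}\label{theta}
Let $\lambda\neq0,1$.
\begin{enumerate}
\item[(a)] $\Theta(\lambda)=\tau(\Log\lambda)$, and $\lambda\notin\exp K_\sigma$ when $\sigma>\Theta(\lambda)$.
\item[(b)] $\Theta(\lambda)-1\asymp|\lambda|^{-1}$ as $\lambda\to\infty$.
\item[(c)] $U(\lambda)\sim|\lambda-1|^\alpha$ as $\lambda\to1$, where $\alpha=\log_23-1$.
\item[(d)] With $U(0)=\log2$ and $U(1)=0$, the function $U$ is continuous on $\C$.
\end{enumerate}
\end{lemma}
\begin{proof}
If some logarithm of $\lambda$ lies in $K_\sigma$, then so does $\Log\lambda$, by symmetry and convexity. Since $\log\zeta(s)\in K_{\Real s}$ for $\Real s>1$, it remains in (a) only to prove that $\Theta(\lambda)\geq\sigma$ for $\sigma=\tau(\Log\lambda)$. Write $\Log\lambda=\sum_p\ell(\xi_p)$ with $|\xi_p|=p^{-\sigma}$, and put
\begin{equation}\label{twist}
f(s)=\sum_p\ell(\xi_pp^{\sigma-s}),\qquad\Real s>1.
\end{equation}
By Kronecker's theorem, $f$ is a locally uniform limit of vertical translates of $\log\zeta$. It is not constant, and $f(\sigma)=\Log\lambda$. Hurwitz's theorem gives solutions of $\zeta(s)=\lambda$ with real parts tending to $\sigma$, as required.

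Now apply (\ref{radii}) to $v=\Log\lambda$ and $\sigma=\Theta(\lambda)$. This gives (b), and shows that $\Theta(\lambda)\to1$ as $\lambda\to0$. As $\lambda\to1$ it gives $\sigma\to\infty$ and $|\lambda-1|=2^{-\sigma}+3^{-\sigma}+O(4^{-\sigma})$. Hence $U(\lambda)\sim(2/3)^\sigma$, which is (c). Part (d) follows, continuity across the negative axis being a consequence of $\tau(\bar v)=\tau(v)$.
\end{proof}

A character of $\W_\sigma$ sends each $p^{-s}$ to a number of modulus at most $p^{-\sigma}$. Therefore the spectra of $\log\zeta$ and $\zeta$ in $\W_\sigma$ are contained in $K_\sigma$ and $\exp K_\sigma$, respectively. (Compare \cite{HW}.)

\begin{lemma}\label{upper}
The functions $\Phi_{n,w}$ are locally uniformly bounded above. If a sequence of them, with $n\to\infty$, converges in $L^1_{\rm loc}(O)$ to a subharmonic function $\Phi$ on a connected open set $O$, then $\Phi\leq U$ on $O$.
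\end{lemma}
\begin{proof}
Let $\lambda_0\neq0,1$ and $\sigma>\Theta(\lambda_0)$. Then $\|(\lambda-\zeta)^{-1}\|_\sigma$ is bounded near $\lambda_0$. By (\ref{trivial}) and Lemma~\ref{charpoly},
\begin{equation*}
\Phi_{n,w}(\lambda)\leq\log|\lambda-1|+\sigma\log2+O(1/r)
\end{equation*}
uniformly near $\lambda_0$. The maximum principle supplies upper bounds near $0$ and $1$. By Lemma~\ref{compact}(b) we have $\Phi\leq U$ almost everywhere. The inequality then holds everywhere, as $\Phi$ is subharmonic and $U$ is continuous.
\end{proof}

\section{The coefficients of $\zeta(s)^z$ for large $z$}
\begin{lemma}\label{norm}
For a fixed set $\mathcal P$ of primes and fixed $\sigma>1$ we have, as $z\to\infty$,
\begin{equation*}
\Bigl\|\prod_{p\in\mathcal P}(1-p^{-s})^{-z}\Bigr\|_\sigma
\leq\exp\Bigl(\sum_{p\in\mathcal P}h_p(\sigma,z)+o(|z|)\Bigr).
\end{equation*}
\end{lemma}
\begin{proof}
For $1<\sigma'<\sigma$, Cauchy's inequality on the circle of radius $p^{-\sigma'}$ shows that the factor at $p$ has norm $O(\exp h_p(\sigma',z))$. Letting $\sigma'\to\sigma$ proves the lemma for finite $\mathcal P$. The factors with $p>P$ have a product of norm at most $\exp(|z|\sum_{p>P}\ell(p^{-\sigma}))$, and we let $P\to\infty$.
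\end{proof}

For $\kappa\neq0$ let
\begin{equation*}
V(\kappa)=\min_{\sigma>1}\bigl(\sigma+h(\sigma,\kappa)\bigr).
\end{equation*}
By (\ref{radii}) the expression being minimized tends to infinity at both ends of $(1,\infty)$, locally uniformly in $\kappa$. So the minimum exists and $V$ is continuous. By (\ref{derivative}) and convexity, $\sigma$ gives the minimum precisely when the numbers $a_p$ belonging to $(\sigma,\kappa)$ satisfy
\begin{equation}\label{saddle}
\sum_pa_p\log p=1.
\end{equation}
Whenever $\kappa$ is fixed, we let $\sigma$, $\xi_p$ and $a_p$ refer to this minimum and we write $V$ for $V(\kappa)$.

\begin{lemma}\label{stirling}
Let $\kappa\notin(-\infty,0]$ and let
\begin{equation*}
E(a)=\int_0^a\log\frac{|\kappa+t|}{t}\,dt,\qquad a\geq0.
\end{equation*}
\begin{enumerate}
\item[(a)] As $L\to\infty$ we have $\log|d_{\kappa L}(p^j)|=LE(j/L)+O(\log L)$, uniformly for $0\leq j\leq2L$.
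\item[(b)] $\sum_pE(a_p)=V$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from (\ref{dz}) on comparing sums with integrals. By differentiation we check that
\begin{equation*}
E(a)=\Real\bigl(\kappa\Log(1+a/\kappa)\bigr)+a\log\frac{|\kappa+a|}a.
\end{equation*}
From (\ref{ap}) we have $1+a_p/\kappa=(1-\xi_p)^{-1}$ and $a_p/(\kappa+a_p)=\xi_p$. Thus $E(a_p)=h_p(\sigma,\kappa)+\sigma a_p\log p$, and (b) follows from (\ref{saddle}).
\end{proof}

For $0<\theta<1$ and $P\geq2$ we define the integer
\begin{equation}\label{G}
G(\theta,P)=\prod_{p\leq P}p^{\lfloor\theta a_pL\rfloor}.
\end{equation}
As $L\to\infty$, the quantities
\begin{equation}\label{limits}
L^{-1}\log G(\theta,P)\qquad\text{and}\qquad L^{-1}\log|d_{\kappa L}(G(\theta,P))|
\end{equation}
have limits, of which the first is less than $1$. By (\ref{saddle}) and Lemma~\ref{stirling}, these limits tend to $1$ and $V$ as $\theta\to1$ and $P\to\infty$.

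\begin{lemma}\label{multiples}
For fixed $\kappa\notin(-\infty,0]$, $\theta$ and $P$ there is $c>0$ such that, for large $L$, the sum of $|d_{\kappa L}(m)|$ over those $m\leq2e^L$ which are not divisible by $G(\theta,P)$ is at most $e^{(V-c)L}$.
\end{lemma}
\begin{proof}
In each such $m$ some $p\leq P$ has exponent less than $\theta a_pL$. For any $\eta>0$, the terms in which this happens for a given $p$ contribute at most
\begin{equation*}
(2e^L)^\sigma\,p^{\eta\theta a_pL}\,
\bigl\|(1-p^{-s})^{-\kappa L}\bigr\|_{\sigma+\eta}\,
\Bigl\|\prod_{p'\neq p}(1-p'^{-s})^{-\kappa L}\Bigr\|_\sigma.
\end{equation*}
By Lemma~\ref{norm}, the logarithm of this bound, divided by $L$, is at most
\begin{equation*}
V+\bigl[h_p(\sigma+\eta,\kappa)-h_p(\sigma,\kappa)+\eta\theta a_p\log p\bigr]+o(1).
\end{equation*}
The bracket has derivative $(\theta-1)a_p\log p$ at $\eta=0$, so it is negative for small $\eta$.
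\end{proof}

\section{Reduction to divisor sums}
Let $\lambda_0\notin(-\infty,0]\cup\{1\}$, and put $v_0=\Log\lambda_0$ and $\sigma=\Theta(\lambda_0)$. Since $v_0\in\partial K_\sigma$, there is $\kappa_0\neq0$ with $\Real(\kappa_0v_0)=h(\sigma,\kappa_0)$. We multiply $\kappa_0$ by a positive number so that (\ref{saddle}) holds. Then $V(\kappa_0)=\sigma+h(\sigma,\kappa_0)$. If $\lambda_0>1$, then $v_0=\log\zeta(\sigma)$ and we take $\kappa_0>0$.

\begin{lemma}\label{transfer}
Suppose that, along a sequence of pairs with $n\to\infty$, we have $\limsup\max_K\Phi_{n,w}<U(\lambda_0)$ for some closed disc $K$ centered at $\lambda_0$. Then there is $c>0$ such that, for all but finitely many of these pairs,
\begin{equation*}
|\Lambda_{n,w}(\zeta^z)|\leq n^{V(\kappa_0)-c}
\qquad\text{whenever }|z-\kappa_0\log n|\leq c\log n.
\end{equation*}
\end{lemma}
\begin{proof}
Write $\Lambda=\Lambda_{n,w}$. By the hypothesis and Lemma~\ref{charpoly}, there is $\sigma'\in(1,\sigma)$ such that $\Lambda((\lambda-\zeta)^{-1})=O(n^{\sigma'})$, uniformly for $\lambda$ near $\lambda_0$. For $v$ near $v_0$ we have the formal identity
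\begin{equation*}
e^v(e^v-\zeta)^{-1}-(v-\log\zeta)^{-1}=\phi(v-\log\zeta),
\end{equation*}
where $\phi(y)=(1-e^{-y})^{-1}-y^{-1}$ is holomorphic except at the points $2\pi ik$ with $k\neq0$.

No point $v_0+2\pi ik$ with $k\neq0$ belongs to $K_\sigma$. Indeed, $|\Imag v_0|<\pi$, so $v_0$ would lie strictly between that point and its conjugate, contrary to strict convexity. After increasing $\sigma'$, we may assume that none of these points belongs to $K_{\sigma'}$. The holomorphic functional calculus then shows that $\phi(v-\log\zeta)$ is bounded in $\W_{\sigma'}$ for $v$ near $v_0$. (It agrees with formal substitution, since truncation is a continuous homomorphism.) Hence, uniformly on an open disc $\Omega$ centered at $v_0$,
\begin{equation}\label{local}
\Lambda\bigl((v-\log\zeta)^{-1}\bigr)=O(n^{\sigma'}).
\end{equation}

On $K_\sigma$ the function $\Real(\kappa_0v)$ has its only maximum at $v_0$. We can therefore choose $\sigma_1<\sigma$ so close to $\sigma$ that
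\begin{equation*}
\Real(\kappa_0v)<h(\sigma,\kappa_0)\ \text{ on }\partial K_{\sigma_1}\setminus\Omega,
\qquad h(\sigma_1,\kappa_0)+\sigma'<V(\kappa_0).
\end{equation*}
The curve $\partial K_{\sigma_1}$ surrounds $K_\sigma$, so
\begin{equation*}
\Lambda(\zeta^z)=\frac1{2\pi i}\int_{\partial K_{\sigma_1}}
e^{zv}\Lambda\bigl((v-\log\zeta)^{-1}\bigr)\,dv.
\end{equation*}
We use (\ref{local}) inside $\Omega$, and outside $\Omega$ we use the bound $O(n^\sigma)$ given by (\ref{trivial}). For $z=\kappa_0\log n$ both parts are $O(n^b)$ with $b<V(\kappa_0)$. As the curve is bounded, the same is true for $z/\log n$ near $\kappa_0$.
\end{proof}

We say that a pair $(n,w)$ is \emph{$\epsilon$-good at $\kappa$} if there exists $z$ with
\begin{equation*}
|z-\kappa\log n|\leq\epsilon\log n\qquad\text{and}\qquad
|\Lambda_{n,w}(\zeta^z)|\geq n^{V(\kappa)-\epsilon}.
\end{equation*}
Fix a sequence $\kappa_1,\kappa_2,\ldots$ of nonreal numbers which is dense in $\C$. A sequence of pairs with $n\to\infty$ will be called \emph{rich} if, for each $i\geq1$ and each $\epsilon>0$, infinitely many of its terms are $\epsilon$-good at $\kappa_i$.

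\begin{lemma}\label{rich}
Along a rich sequence, $\Phi_{n,w}$ does not tend locally uniformly to $-\infty$. If it converges in $L^1_{\rm loc}(O)$ to a subharmonic function $\Phi$ on a connected open set $O$, then $\Phi=U$ on $O$.
\end{lemma}
\begin{proof}
We have $\Phi\leq U$ by Lemma~\ref{upper}, and the set where $\Phi<U$ is open. So if either assertion fails, Lemma~\ref{compact}(b) shows that the hypothesis of Lemma~\ref{transfer} holds at some nonreal $\lambda_0$. Choose $i\geq1$ such that $|\kappa_i-\kappa_0|$ and $|V(\kappa_i)-V(\kappa_0)|$ are less than $c/2$. Then only finitely many terms are $(c/2)$-good at $\kappa_i$, a contradiction.
\end{proof}

\begin{lemma}\label{axis}
Every sequence of integers $n\to\infty$ has a subsequence along which $\Phi_n$ converges in $L^1_{\rm loc}(\C)$ to a subharmonic function. Each such limit $\Phi$ satisfies $\Phi(\bar\lambda)=\Phi(\lambda)$, and $\Phi=U$ on $(1,\infty)$.
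\end{lemma}
\begin{proof}
The symmetry holds because $\chi_n$ is real. Let $\lambda_0>1$ and $L=\log n$. Then $\kappa_0>0$, so $\zeta^{\kappa_0L}$ has positive coefficients. By keeping the single term (\ref{G}), we see that $\Lambda_n(\zeta^{\kappa_0L})\geq n^{V(\kappa_0)-o(1)}$. Thus the hypothesis of Lemma~\ref{transfer} cannot hold at $\lambda_0$ along any sequence. The lemma now follows from Lemmas~\ref{compact} and~\ref{upper}.
\end{proof}

\section{Construction of good pairs}
In this section and the next, $\kappa$ is a fixed nonreal number.

\begin{lemma}\label{blocks}
Given $\epsilon>0$ and $0<\delta<1$, there is $\gamma\in(0,1)$ such that the following holds for large $x$. Every block of at least $x^{1-\gamma}$ consecutive integers in $[x,2x]$ contains at least $x^{1-\delta}$ consecutive integers which are $\epsilon$-good at $\kappa$.
\end{lemma}
\begin{proof}
Put $L=\log x$ and $z=\kappa L$. Choose $\theta$ and $P$ so that $G=G(\theta,P)$ exceeds $x^{1-\delta}$ for large $x$, and let $c$ be given by Lemma~\ref{multiples}. We may assume that $\epsilon<c$. By (\ref{limits}) we can choose $\theta'\geq\theta$ and $P'\geq P$ so that the multiple $G'=G(\theta',P')$ of $G$ satisfies
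\begin{equation*}
|d_z(G')|\geq x^{V-\epsilon/2},\qquad G'=x^{1-2\gamma+o(1)},\qquad 0<5\gamma<|\Imag\kappa|.
\end{equation*}

For large $x$, the middle third of the given block contains an integer $m=G'q$ with $q\equiv1\pmod{\prod_{p\leq P'}p}$. Since $q\leq x^{3\gamma}$, the exponents in the factorization of $q$ are at most $|\Imag z|$, and (\ref{dz}) gives $|d_z(q)|\geq1$. Hence $|d_z(m)|\geq x^{V-\epsilon/2}$.

The intervals $[m-G,m)$ and $[m,m+G)$ lie in the block. By Lemma~\ref{multiples}, the sum $\Lambda_n(\zeta^z)$ varies by at most $x^{V-c}$ as $n$ runs through either of them. It changes by $d_z(m)$ from $n=m-1$ to $n=m$. So throughout one of the two intervals
\begin{equation*}
|\Lambda_n(\zeta^z)|\geq\tfrac12x^{V-\epsilon/2}-x^{V-c}\geq n^{V-\epsilon}.\qedhere
\end{equation*}
\end{proof}

\begin{lemma}\label{random}
Let $w$ be random as in Theorem~\ref{main}(c), and let $\epsilon>0$. The probability that $(n,w)$ is $\epsilon$-good at $\kappa$ tends to $1$.
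\end{lemma}
\begin{proof}
Put $L=\log n$ and $z=\kappa L$. Choose $G=G(\theta,P)$ so that $|d_z(G)|\geq n^{V-\epsilon}$ and $G=n^{1-2\gamma+o(1)}$ with $\gamma>0$. For each prime $q$ with $P<q\leq n^\gamma$ we have $Gq\leq n$ and $d_z(Gq)=zd_z(G)$. Condition on all the entries of $w$ other than these $w_{Gq}$. Then $\Lambda_{n,w}(\zeta^z)$ is a constant plus $zd_z(G)X$, where $X=\sum_qw_{Gq}$ is binomial. Its modulus is less than $\frac12|zd_z(G)|$ for at most one value of $X$. The variance of $X$ tends to infinity, so the largest probability of a single value tends to $0$.
\end{proof}

\section{The density of the good integers}
\begin{proposition}\label{density}
For each $\epsilon>0$, the integers which are $\epsilon$-good at $\kappa$ have positive lower logarithmic density.
\end{proposition}

Three lemmas precede the proof. Fix $0<\epsilon<\frac12$, let $L$ be a large real parameter, and write $z_0=\kappa L$, $h=h(\sigma,\kappa)$ and $\|\cdot\|=\|\cdot\|_\sigma$. For real $u$ put
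\begin{equation*}
\Sigma_u(F)=\sum_{\log m\leq u}F_m,\qquad A(z,u)=\Sigma_u(\zeta^z).
\end{equation*}
Then $|\Sigma_u(F)|\leq e^{\sigma u}\|F\|$ and $\Sigma_u(m^{-s}F)=\Sigma_{u-\log m}(F)$. Let $S$ be the set of $u$ such that
\begin{equation*}
|u-L|\leq\epsilon L\qquad\text{and}\qquad
\max_{|z-z_0|\leq\epsilon L}|A(z,u)|\geq e^{(V-\epsilon)L}.
\end{equation*}
We shall prove that its Lebesgue measure satisfies
\begin{equation}\label{goal}
\liminf_{L\to\infty}|S|/L>0.
\end{equation}

\subsection{Interpolation along the powers of $2$}
We use the notation $\nabla F(j)=F(j+1)-F(j)$.

\begin{lemma}\label{interpolation}
Let $F$ be a complex function on $\{0,\ldots,2N-1\}$ and let $J$ be a subset with $N$ elements. Then
\begin{equation*}
\max|F|\leq100^N\bigl(\max_J|F|+\max|\nabla^NF|\bigr).
\end{equation*}
\end{lemma}
\begin{proof}
Let $F_0$ be the polynomial of degree less than $N$ which agrees with $F$ at $0,\ldots,N-1$. Summing $N$ times gives
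\begin{equation*}
|F(j)-F_0(j)|\leq\binom jN\max|\nabla^NF|\leq4^N\max|\nabla^NF|.
\end{equation*}
Lagrange's formula with the nodes $J$ gives
\begin{equation*}
|F_0(j)|\leq\sum_{i=1}^N\frac{(2N)^{N-1}}{(i-1)!\,(N-i)!}\max_J|F_0|
\leq(4e)^N\max_J|F_0|.
\end{equation*}
The lemma follows from these two inequalities.
\end{proof}

\begin{lemma}\label{periodic}
There are constants $\beta,\rho\in(0,\epsilon)$ with the following property. For large $L$ there is a set $B\subseteq\R$ of period $\log2$, with $|B\cap[0,\log2]|\leq2|S|/(\beta L)$, such that
\begin{equation*}
|A(z,u)|\leq e^{\sigma u+(h-\beta)L}
\end{equation*}
whenever $u\notin B$, $|u-L|\leq\beta L/2$ and $|z-z_0|\leq\rho L$.
\end{lemma}
\begin{proof}
Write $h_2=h_2(\sigma,\kappa)$. Choose $0<\beta\leq\epsilon/(\sigma+6)$ so small that
\begin{equation*}
|y/\xi_2-1|^\beta\,|e^{\kappa\ell(y)}|\leq1000^{-\beta}e^{h_2}
\qquad\text{for }|y|=2^{-\sigma}.
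\end{equation*}
This is possible because the inequality is automatic where $|y/\xi_2-1|\leq1/1000$, while elsewhere $|e^{\kappa\ell(y)}|$ is bounded by a constant less than $e^{h_2}$. On a slightly larger circle the inequality holds with $900$ in place of $1000$. Put $N=\lfloor\beta L\rfloor$. By Cauchy's inequality,
\begin{equation*}
\bigl\|(2^{-s}/\xi_2-1)^N(1-2^{-s})^{-z_0}\bigr\|=O(900^{-N}e^{h_2L}).
\end{equation*}
Choose $\rho<\epsilon$ so that $\zeta(\sigma)^{\rho L}\leq2^N$ for large $L$. Using Lemma~\ref{norm} for the odd primes and (\ref{dz}) for $\zeta^{z-z_0}$, we obtain
\begin{equation}\label{differences}
\bigl\|(2^{-s}/\xi_2-1)^N\zeta^z\bigr\|\leq300^{-N}e^{hL},
\qquad|z-z_0|\leq\rho L.
\end{equation}

Each class modulo $\log2$ has $2N$ points in $(L-N\log2,L+N\log2]$. Let $B$ be the union of the classes for which more than $N$ of these points lie in $S$. The measure of $B$ in one period is at most $|S|/N$.

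Consider any other class, write its points as $u_0-j\log2$ for $0\leq j<2N$, and put $F(j)=\xi_2^{-j}A(z,u_0-j\log2)$. At the points outside $S$, of which there are at least $N$,
\begin{equation*}
|F(j)|\leq e^{\sigma u_0+hL}e^{(\sigma\beta-\epsilon)L}\leq300^{-N}e^{\sigma u_0+hL}.
\end{equation*}
By (\ref{differences}), the same upper bound holds for
\begin{equation*}
\nabla^NF(j)=\xi_2^{-j}\,\Sigma_{u_0-j\log2}\bigl((2^{-s}/\xi_2-1)^N\zeta^z\bigr).
\end{equation*}
Lemma~\ref{interpolation} gives $|F(j)|\leq2\cdot3^{-N}e^{\sigma u_0+hL}$ for all $j$. This implies the required estimate, since $|\xi_2|=2^{-\sigma}$ and $\log3>1$.
\end{proof}

\subsection{Extrapolation to $z=0$}
For $P\geq3$ let $\M$ be the set of positive integers with no prime factor greater than $P$, and let $k$ be the number of primes up to $P$. For $m\in\M$ let $\e(m)\in\Z^k$ be its vector of exponents. We say that a function $\psi$ on $\Z^k$ has \emph{bandwidth $\omega$} if
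\begin{equation*}
\psi(\e)=\int e^{i\vartheta\cdot\e}\,d\nu(\vartheta)
\end{equation*}
for a complex measure $\nu$ on $[-\omega,\omega]^k$ of total variation at most $1$. Such a function has modulus at most $1$, and bandwidths add under multiplication.

\begin{lemma}\label{extrapolation}
There are $c>0$, $\omega\in(0,1)$ and $P_0\geq3$ such that the following holds for each fixed $P\geq P_0$ and all large $L$. Let $|u-L|\leq1$ and let $\psi$ have bandwidth $\omega$. Suppose that $\psi(\e(m))=0$ for all $m\in\M$ with $\log m\leq L$ and $u-\log m\in B$. Then
\begin{equation*}
\Bigl|\sum_{m\in\M,\ \log m\leq u}\psi(\e(m))\,d_{z_0}(m)\Bigr|\leq e^{(V-c)L}.
\end{equation*}
\end{lemma}
\begin{proof}
The sum to be estimated is the value at $z=0$ of the polynomial
\begin{equation*}
Y(z)=\sum_{m\in\M}\psi(\e(m))\,d_{z_0-z}(m)\,A(z,u-\log m).
\end{equation*}

First let $|z-z_0|\leq\rho L$. By Lemma~\ref{periodic}, (\ref{dz}) and the vanishing of $\psi$, the terms with $\log m\leq\beta L/4$ contribute at most
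\begin{equation*}
e^{\sigma u+(h-\beta)L}\zeta(\sigma)^{\rho L}.
\end{equation*}
For the other terms we use $|A(z,u-\log m)|\leq e^{\sigma u}m^{-\sigma}\|\zeta^{z_0}\|\zeta(\sigma)^{\rho L}$. With $\sigma'=(1+\sigma)/2$, Lemma~\ref{norm} shows that they contribute at most
\begin{equation*}
e^{\sigma u+hL+o(L)}\,\zeta(\sigma)^{\rho L}\,
e^{-(\sigma-\sigma')\beta L/4}\,\zeta(\sigma')^{\rho L}.
\end{equation*}
After decreasing $\rho$, we have $\rho<|\kappa|$ and
\begin{equation}\label{small}
|Y(z)|\leq e^{(V-c_1)L},\qquad|z-z_0|\leq\rho L,
\end{equation}
where $\rho$ and $c_1>0$ do not depend on $P$ or $\omega$.

Next put $Z_\vartheta=\prod_{p\leq P}(1-e^{i\vartheta_p}p^{-s})^{-1}$. Then
\begin{equation*}
Y(z)=\int\Sigma_u\Bigl(Z_\vartheta^{z_0}
\exp\bigl(z(\log\zeta-\log Z_\vartheta)\bigr)\Bigr)\,d\nu(\vartheta).
\end{equation*}
We have $\|Z_\vartheta^{z_0}\|\leq\|\zeta^{z_0}\|$ and
\begin{equation*}
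\|\log\zeta-\log Z_\vartheta\|\leq\eta:=
\sum_{p>P}\frac1{p^\sigma-1}+\omega\sum_p\frac1{p^\sigma-1}.
\end{equation*}
Therefore $|Y(z)|\leq\exp(VL+\eta|z|+o(L))$ for all $z$.

We combine this with (\ref{small}) by the three circles theorem, with center $z_0$ and radii $\rho L$, $|\kappa|L$ and $2|\kappa|L$. Setting $b=\log2/\log(2|\kappa|/\rho)$, we get
\begin{equation*}
\log|Y(0)|\leq\bigl(V-bc_1+3|\kappa|\eta+o(1)\bigr)L.
\end{equation*}
It remains to put $c=bc_1/2$ and to choose $\omega$ and $P_0$ so that $3|\kappa|\eta<c$ for all $P\geq P_0$.
\end{proof}

\subsection*{Proof of Proposition~\ref{density}}
Suppose that (\ref{goal}) is false, and let $L\to\infty$ through a sequence on which $|S|=o(L)$. We shall construct a function $\psi$ which contradicts Lemma~\ref{extrapolation}.

Let $Q=\lfloor\beta'L\rfloor$, where $\beta'>0$, and let $\M'$ consist of the odd members of $\M$ in which each odd $p\leq P$ has its exponent in $[a_pL,a_pL+Q)$. Suppose that $m=2^jm'$, with $m'\in\M'$ and $|\log m-L|\leq1$. By (\ref{saddle}), if we take $P\geq P_0$ large and then $\beta'$ small, the ratio $j/L$ is as close to $a_2$ as we wish. In particular $j>0$. By Lemma~\ref{stirling}, we can thus fix $P$ and $\beta'$ so that all such $m$ satisfy
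\begin{equation}\label{large}
|d_{z_0}(m)|\geq e^{(V-c/2)L}.
\end{equation}
By Kronecker's theorem and compactness, there is an integer $T\geq1$ such that every point of $(\R/2\pi\Z)^k$ is within $\omega/3$, in each coordinate, of $(t\log p)_{p\leq P}$ for some $t\in[-T,T]$.

For $u\in[L,L+\log2]$ put $u_i=u-i/(10T)$, where $0\leq i\leq10T$. Call an odd $m\in\M$ \emph{exceptional} if $\log m\leq L$ and $u_i-\log m\in B$ for some $i$. The set $B$ has measure $o(1)$ in a period. By averaging, we can therefore choose $u$ so that there are only $o(L^{k-1})$ exceptional integers.

We now count dimensions, as in Siegel's lemma. Let $\e'$ denote the $k-1$ coordinates of $\e$ at the odd primes, and consider the functions
\begin{equation*}
\psi_1(\e)=\sum_{\mathbf j}c_{\mathbf j}\exp(2\pi i\,\mathbf j\cdot\e'/Q),
\qquad\mathbf j\in\Z^{k-1}\cap[0,\omega Q/6\pi]^{k-1}.
\end{equation*}
The number of coefficients is $\gg L^{k-1}$. So we can choose them, with $\sum|c_{\mathbf j}|=1$, in such a way that $\psi_1(\e(m))=0$ for all exceptional $m$. Since $B$ has period $\log2$, any multiple of $\psi_1$ satisfies the vanishing condition of Lemma~\ref{extrapolation} at every $u_i$. Also $|\psi_1|^2$ has bandwidth $\omega/3$.

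Let $\Xi$ be the maximum of $|\psi_1(\e(m))|^2|d_{z_0}(m)|$ over those $m\in\M$ with $u-1<\log m\leq u$. The vectors $\e'$ belonging to $\M'$ form a complete system of residues modulo $Q$. By Parseval's identity, $|\psi_1|^2\geq Q^{-k}$ at one of them. The corresponding integer can be moved into the stated range by a power of $2$, so (\ref{large}) gives
\begin{equation}\label{Xi}
\Xi\geq Q^{-k}e^{(V-c/2)L}.
\end{equation}

Let the maximum be attained at $m^*$, write $\e(m^*)=\e^*=(e_p^*)$, and choose $i$ with $u_{i+1}<\log m^*\leq u_i$. Put $\varphi_p=\arg(z_0+e_p^*)$. By the choice of $T$, there are $|t|\leq T$ and $\vartheta\in[-\omega/3,\omega/3]^k$ with $\varphi_p+\vartheta_p\equiv t\log p\pmod{2\pi}$ for all $p\leq P$. Define
\begin{equation*}
\psi(\e)=|\psi_1(\e)|^2\,e^{i\vartheta\cdot(\e-\e^*)}\prod_{p\leq P}g(e_p-e_p^*),
\qquad g(x)=\Bigl(\frac{\sin(\omega x/6)}{\omega x/6}\Bigr)^2.
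\end{equation*}
The function $g$ is the Fourier transform of a probability measure on $[-\omega/3,\omega/3]$, so $\psi$ has bandwidth $\omega$. Applying Lemma~\ref{extrapolation} at $u_i$ and at $u_{i+1}$, we find that
\begin{equation}\label{slab}
\Bigl|\sum_{m\in\M,\ u_{i+1}<\log m\leq u_i}\psi(\e(m))\,d_{z_0}(m)\Bigr|
\leq2e^{(V-c)L}.
\end{equation}

On the other hand, there is little cancellation in this sum. As $g$ is summable over $\Z$, the terms with $\|\e(m)-\e^*\|_\infty>L^{1/3}$ contribute $o(\Xi)$. For the remaining terms, (\ref{dz}) and the inequality $|z_0+j|\geq|\Imag\kappa|L$ give
\begin{equation*}
\arg\frac{d_{z_0}(m)}{d_{z_0}(m^*)}\equiv
\varphi\cdot(\e(m)-\e^*)+O(L^{-1/3})\pmod{2\pi}.
\end{equation*}
So the argument of each remaining nonzero term differs from that of $d_{z_0}(m^*)$ by $t\log(m/m^*)+o(1)$, which is at most $\frac1{10}+o(1)$ in absolute value. The term $m=m^*$ has modulus $\Xi$. Hence the left side of (\ref{slab}) is at least $(1-o(1))\Xi$. This contradicts (\ref{Xi}), and (\ref{goal}) is proved.

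Finally, let $u\in S$ and $n=\lfloor e^u\rfloor$. Then $n\leq e^{2L}$, and for large $L$ the integer $n$ is $C\epsilon$-good at $\kappa$, where $C$ depends only on $\kappa$. Each $n$ arises from a set of $u$ of measure at most $1/n$. So the sum of $1/n$ over the $C\epsilon$-good integers up to $e^{2L}$ is at least $|S|$. Since $\epsilon$ can be taken arbitrarily small, the proposition follows from (\ref{goal}).\qed

\section{Proof of Theorem~\ref{main}}\label{proofmain}
Call a pair \emph{$j$-good} if $n\geq j$ and it is $(1/j)$-good at each of $\kappa_1,\ldots,\kappa_j$. Fix $j$ and $\delta$. Put $\delta_j=\delta$ and, for $i=j,\ldots,1$, let $\delta_{i-1}$ be the number $\gamma$ which Lemma~\ref{blocks} provides for $\kappa_i$, $1/j$ and $\delta_i$. Applying that lemma for $i=1,\ldots,j$ in turn, we obtain nested blocks. Thus, for large $x$,
\begin{equation}\label{nested}
\text{$[x,2x]$ contains at least $x^{1-\delta}$ consecutive $j$-good integers.}
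\end{equation}

Consider any sequence of pairs whose $j$th term is $j$-good. Such sequences exist by (\ref{nested}). Every subsequence is rich, so $\Phi_{n,w}\to U$ in $L^1_{\rm loc}(\C)$, by Lemmas~\ref{compact}, \ref{upper} and~\ref{rich}. In particular the continuous function $U$ is subharmonic. By Lemma~\ref{theta}(b) we have $U(\lambda)=\log|2\lambda|+o(1)$ at infinity, so $\mu$ has mass $1$. Taking Laplacians, we see that $\mu_{n,w}\to\mu$ as distributions, and hence weakly, since all these measures have mass $1$.

It follows that for each neighborhood $\mathcal V$ of $\mu$ there is $j$ such that $\mu_{n,w}\in\mathcal V$ for all $j$-good pairs. Part (a) is now a consequence of (\ref{nested}), and part (c) is a consequence of Lemma~\ref{random}.

For (b), suppose that $\mu_n$ converges along a set $\mathcal N$ of upper logarithmic density $1$. Any two subsequential limits of $\Phi_n$ along $\mathcal N$ have the same Laplacian, so they differ by a harmonic function. By Lemma~\ref{axis}, this function and its normal derivative vanish on $(1,\infty)$, so it is zero. Hence $\Phi_n$ converges along $\mathcal N$. The set $\mathcal N$ has infinite intersection with every set of positive lower logarithmic density, so it is rich by Proposition~\ref{density}. By Lemma~\ref{rich} the limit of $\Phi_n$ is $U$, and the limit of $\mu_n$ is $\mu$.\qed

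\begin{remarks}
To prove that $\mu_n\to\mu$ for almost all $n$, it would be enough to replace positive density by density $1$ in Proposition~\ref{density}. Our argument does not do this, because the dimension count can remove only a small proportion of exceptional integers. We note also that convergence in $L^1_{\rm loc}$ gives no lower bound at an individual point, and that the upper bound $U(0)=\log2$ is trivial. So Theorem~\ref{main} has no consequence for the size of Mertens' function.
\end{remarks}

\section{The shape of $\mu$}
\begin{theorem}\label{shape}
The measure $\mu$ has the following properties.
\begin{enumerate}
\item[(a)] Its support is $\C$.
\item[(b)] $\mu\{|\lambda-1|\leq t\}\sim\alpha t^\alpha$ as $t\to0$, where $\alpha=\log_23-1$.
\item[(c)] $\mu\{|\lambda|>t\}\asymp1/t$ as $t\to\infty$.
\end{enumerate}
\end{theorem}
\begin{proof}
If (a) is false, then $\tau$ is harmonic near some point $v_0\neq0$. Let $\sigma=\tau(v_0)$, write $v_0=\sum_p\ell(\xi_p)$, and define $f$ by (\ref{twist}). The function $\tau(f(s))-\Real s$ is harmonic and nonnegative near $s=\sigma$, and it vanishes at $\sigma$. So it vanishes near $\sigma$, and $f(\sigma+it)\in\partial K_\sigma$ for small real $t$.

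For each such $t$, the points $\xi_pp^{-it}$ are therefore the maximizing points for a single value of $z$. By (\ref{ap}), the argument of $\xi_pp^{-it}/(1-\xi_pp^{-it})$ does not depend on $p$. But its derivative at $t=0$ is $-\Real(1-\xi_p)^{-1}\log p$, which is unbounded in $p$. This contradiction proves (a).

By Jensen's formula and parts (c) and (b) of Lemma~\ref{theta}, we have
\begin{equation*}
\int_0^t\mu\{|\lambda-1|\leq x\}\frac{dx}x\sim t^\alpha,\qquad
\int_t^\infty\mu\{|\lambda|>x\}\frac{dx}x\asymp\frac1t,
\end{equation*}
as $t\to0$ and as $t\to\infty$, respectively. Parts (b) and (c) follow, because the two masses are monotonic in $x$.
\end{proof}

\section{Eigenvalues outside the unit disc}
The last theorem shows that, for a set of $n$ of positive logarithmic density, both inequalities of Barrett and Jarvis fail for a positive proportion of the nontrivial eigenvalues.

\begin{theorem}\label{outside}
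Let $O$ be an open disc centered at a real number greater than $1$. There is $c>0$ such that the integers $n$ with $\mu_n(O)\geq c$ have positive lower logarithmic density.
\end{theorem}
\begin{proof}
Suppose not. Then for each $j$ the integers with $\mu_n(O)<1/j$ have upper logarithmic density $1$. By Proposition~\ref{density} and a diagonal choice, there is a rich sequence of integers along which $\mu_n(O)\to0$. Every subsequential limit of $\Phi_n$ along this sequence is harmonic on $O$. By Lemma~\ref{axis}, any two such limits have the same values and the same normal derivative on $O\cap(1,\infty)$, so they agree on $O$. Thus $\Phi_n$ converges in $L^1_{\rm loc}(O)$ to a harmonic function. By Lemma~\ref{rich} this function is $U$, which contradicts Theorem~\ref{shape}(a).
\end{proof}

\end{document}
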